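\documentclass[a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools, amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\defi}[1]{\textit{#1}}

\title{The density of spherical sets with no orthonormal basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The band $|x_1| < 1/\sqrt{n}$ on the unit sphere of~$\R^n$ contains no
  orthonormal basis, and its measure tends to~$0.6827\ldots$ as~$n$ grows.
  Zakharov showed that the measure of every set with this property is bounded
  away from~$1$. We prove that the band is asymptotically optimal. The proof
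  combines the recursion over links behind the hypergraph theta body with a
  sharp inequality for Gaussian quadratic forms and an absorption argument. We
  also find the asymptotic size of the largest partial Kochen--Specker
  coloring, and of the largest set avoiding~$\lambda n$ pairwise orthogonal
  vectors for every~$0 < \lambda < 1$.
\end{abstract}

\maketitle


\section{Introduction}

The study of spherical sets that avoid orthogonal vectors goes back to
Witsenhausen~\cite{Witsenhausen1974}, who asked in~1974 for the largest measure
of a subset of the unit sphere with no orthogonal pair. This measure decays
exponentially with the dimension by a theorem of Frankl and
Wilson~\cite{FranklW1981}, and Kalai's double cap conjecture predicts its exact
value (see~\cite{CzifraDMVZ2026, IbiapinaGPBF2026} for recent work).

At the other extreme one forbids only complete orthonormal bases, a condition
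that also appears in the Kochen--Specker theorem~\cite{KochenS1967}. Averaging
over a random basis shows that a subset of~$S^{n-1}$ with no orthonormal basis
has measure at most~$1 - 1/n$; for~$n = 3$ this was recently improved by Czifra,
Dúcz, Madarasi, Varga, and Zsámboki~\cite{CzifraDMVZ2026b}.
Zakharov~\cite{Zakharov2023} proved that~$1 - 1/n$ can be replaced by an
absolute constant smaller than~$1$. His theorem is sharp up to the value of this
constant, which it leaves undetermined.
\medbreak

In this paper we determine the best constant in high dimension, and we solve the
corresponding problem when the number of forbidden vectors is any fixed fraction
of the dimension.


\subsection{Independence in the orthogonality hypergraph}

For~$2 \leq k \leq n$, let~$H(n, k)$ be the $k$-uniform hypergraph on~$S^{n-1}$
whose edges are the sets of~$k$ pairwise orthogonal vectors. Let~$\sigma$ be the
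uniform probability measure on the sphere. The \defi{independence density}
of~$H(n,k)$ is
\[
  \alpha(n, k) = \sup\{\, \sigma(A) : \text{$A \subseteq S^{n-1}$ is
    measurable and contains no edge of~$H(n,k)$}\,\}.
\]

The first coordinates of the vectors of an orthonormal basis have squares summing
to~$1$, so the \defi{band} $\{\, x \in S^{n-1} : |x_1| < 1/\sqrt{n}\,\}$ is
independent in~$H(n,n)$. Its measure tends to
\[
  \tau = \frac{1}{\sqrt{2\pi}} \int_{-1}^1 e^{-t^2/2}\, dt = 0.6827\ldots.
\]
Our main result is that no set does asymptotically better.

\begin{theorem}%
  \label{thm:main}
  We have~$\lim_{n\to\infty} \alpha(n, n) = \tau$. That is, for
  every~$\varepsilon > 0$ and all large enough~$n$, every measurable subset
  of~$S^{n-1}$ of measure at least~$\tau + \varepsilon$ contains an orthonormal
  basis of~$\R^n$.
\end{theorem}

For general~$k$, Zakharov~\cite{Zakharov2023} showed
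that~$\alpha(n,k) \leq \exp(-c \min\{\sqrt{n}, n/k\})$ for an absolute
constant~$c > 0$. When~$k$ is proportional to~$n$ we find the exact limit.
For~$0 < \lambda < 1$ write
\[
  s(\lambda) = \max_{d \geq 1} \Pb(\chi^2_d > d / \lambda),
\]
where~$\chi^2_d$ is a chi-square variable with~$d$ degrees of freedom.

\begin{theorem}%
  \label{thm:linear}
  If~$n \to \infty$ and~$k/n \to \lambda \in (0, 1)$,
  then~$\alpha(n, k) \to s(\lambda)$.
\end{theorem}

As~$\lambda$ tends to~$1$, the value~$s(\lambda)$ tends to~$1/2$ and not
to~$\tau$. So a set of measure~$1/2$ already contains~$(1 - o(1))n$ pairwise
orthogonal vectors, but completing a basis may take measure~$\tau$.


\subsection{The recursion over links}

Castro-Silva, Oliveira, Slot, and Vallentin~\cite{CastroOSV2022, CastroOSV2023}
extended the Lovász theta number and the theta body to hypergraphs by
recursion. An independent set restricts to an independent set in the link of each
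of its vertices, and a two-point inequality, expressed through positive
semidefiniteness, relates its size to the size of these restrictions. The Hoffman
bound of Filmus, Golubev, and Lifshitz~\cite{FilmusGL2021} has a similar
structure.

This recursion is our starting point. The link of~$x$ in~$H(n, k)$ is a copy
of~$H(n-1, k-1)$ on the sphere of~$x^\perp$. The operator that averages a function
over links has least eigenvalue~$-1/(n-1)$. So if~$A$ has measure~$\beta$, then
its density in the link of a random point of~$A$ is on average at
least~$\beta - (1 - \beta)/(n-1)$. Iterating gives
only~$\alpha(n, k) \leq (k-1)/n$, because the losses add up like a harmonic
series.

The least eigenvalue belongs to the harmonics of degree two, and all other
nontrivial eigenvalues are~$O(n^{-2})$. Hence the loss becomes summable if,
instead of averaging over the vertex, we choose it where a certain traceless
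quadratic form is nonpositive. Descending through hyperplanes with these
eigenvalues is also the method of Klartag and Regev~\cite{KlartagR2011} and of
Zakharov~\cite{Zakharov2023}, and our descent in~\S\ref{sec:links} is modeled on
Zakharov's. Two more ingredients are needed to reach the sharp constant.


\subsection{The sign of a quadratic form}

The first ingredient tells us when a suitable vertex exists.

\begin{theorem}%
  \label{thm:sign}
  If~$Q$ is a quadratic form on~$\R^m$ with trace zero, then
  $\sigma(\{\, x \in S^{m-1} : Q(x) > 0\,\}) \leq \tau$.
\end{theorem}

The band shows that~$\tau$ cannot be lowered. The bound~$0.97$ follows from a
moment inequality of He, Luo, Nie, and Zhang~\cite{HeLNZ2008}. Sharp tail bounds
for positive semidefinite Gaussian forms were found by Székely and
Bakirov~\cite{SzekelyB2003}, and in~\S\ref{sec:sign} we adapt their variational
method to indefinite forms.


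\subsection{Absorption}

The descent has to stop at a subspace of large but bounded dimension, since in low
dimension the remaining eigenvalues are no longer small. If the density is very
close to~$1$, then a random basis of this subspace finishes the job, but at
density~$\tau$ that argument is not available.

The second ingredient deals with these last dimensions. We borrow the absorbing
method from the theory of hypergraph Hamilton cycles, where it was introduced by
Rödl, Ruciński, and Szemerédi~\cite{RodlRS2006}. In~\S\ref{sec:absorbers} we
construct subspaces~$U$ of bounded dimension such that, for most
vectors~$x \perp U$, the space~$U \oplus \R x$ has an orthonormal basis inside our
set. The construction needs density greater than~$2/3$, and
fortunately~$\tau > 2/3$.

In~\S\ref{sec:bases} we put the pieces together to prove Theorem~\ref{thm:main}
and derive a consequence for Kochen--Specker colorings. Theorem~\ref{thm:linear}
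needs no absorption and is proved in~\S\ref{sec:linear}.


\subsection{Notation}

For a subspace~$V$ of~$\R^n$ we denote by~$S(V)$ its unit sphere and
by~$\sigma_V$ the uniform probability measure on~$S(V)$. If~$\varphi$ is a bounded
Borel function whose domain contains~$S(V)$, then~$\sigma_V(\varphi)$ is its mean
over~$S(V)$. For a Borel set~$A$ with indicator function~$\one_A$, we
call~$\sigma_V(A) = \sigma_V(\one_A)$ the \defi{density} of~$A$ in~$V$. The norm
$\|\cdot\|$ is the $L^2$ norm on the space at hand, and~$|\cdot|$ is the Euclidean
norm.

A set~$A$ is \defi{symmetric} if~$A = -A$. A \defi{frame} is a sequence of
orthonormal vectors; random frames and subspaces are \defi{uniform} if their law
is invariant under the orthogonal group. The standard Gaussian measure on~$\R^n$
is~$\gamma$.


\section{The sign of a Gaussian quadratic form}%
\label{sec:sign}

Let~$g_1$, $g_2$, \dots\ be independent standard Gaussian variables. A traceless
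form with eigenvalues~$-a_1$, \dots,~$-a_m$ is positive at~$(g_1, \ldots, g_m)$,
in its eigenbasis, exactly when~$\sum_i a_i (g_i^2 - 1) < 0$. So
Theorem~\ref{thm:sign} is a special case of the following result.

\begin{theorem}%
  \label{thm:gaussian-sign}
  For all~$a_1$, \dots,~$a_m \in \R$ we have
  $\Pb\bigl(\sum_{i=1}^m a_i (g_i^2 - 1) < 0\bigr) \leq \tau$.
\end{theorem}

A probability density on~$\R$ is \defi{unimodal} if it is nondecreasing to the left
of some point and nonincreasing to the right of it. Yamazato~\cite{Yamazato1978}
proved that every self-decomposable distribution on~$\R$ is unimodal. Gamma
distributions are self-decomposable, and this class is closed under convolution
and multiplication by real scalars. Hence~$\sum_i a_i g_i^2$ has a unimodal
density whenever~$a \neq 0$.

For a density~$p$ and a real~$c \neq 0$, write
\[
  (E_c p)(x) = \int_0^\infty p(x - cs) e^{-s}\, ds.
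\]
If~$Y$ has density~$p$ and~$\xi$ is an independent exponential variable of
mean~$1$, then~$E_c p$ is the density of~$Y + c\xi$. It is a continuous function.

\begin{lemma}%
  \label{lem:mode}
  If~$p$ is a unimodal density and~$(E_c p)(x_0) = p(x_0) = h > 0$,
  then~$E_c p \leq h$ everywhere.
\end{lemma}

\begin{proof}
By reflection we may assume that~$c > 0$. Then~$h$ is a weighted average of~$p$
over~$(-\infty, x_0)$. Since~$p$ is integrable, it is smaller than~$h$ on a part of
this half-line of positive measure, and so it exceeds~$h$ somewhere on the
half-line. By unimodality there is~$x_1 < x_0$ such that~$p \geq h$ on~$(x_1, x_0)$
and~$p \leq h$ outside~$[x_1, x_0]$. The function
\[
  x \mapsto c\, e^{x/c} \bigl((E_c p)(x) - h\bigr)
  = \int_{-\infty}^x e^{y/c} (p(y) - h)\, dy
\]
therefore starts from~$0$ at~$-\infty$, is nonincreasing up to~$x_1$, is
nondecreasing up to~$x_0$, where it vanishes, and is nonincreasing afterwards. So
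it is never positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaussian-sign}]
The probability in the statement is a continuous function
of~$a \in \R^m \setminus \{0\}$ and is invariant under positive scaling, so it
attains its maximum. The maximum is at least~$\tau$. Fix a maximizer and discard
its zero coordinates, so that from now on every~$a_i$ is nonzero.

We claim that all the~$a_i$ are equal. Suppose that~$a_1 \neq a_2$.
Let~$Y = \sum_i a_i g_i^2$, let~$p$ be its density, and set~$x_0 = \sum_i a_i$.
If~$m \geq 3$, then the characteristic function of~$Y$ is integrable and~$p$ is
continuous. If~$m = 2$, then polar coordinates show that~$p$ is continuous away
from~$0$; moreover~$x_0 \neq 0$, since~$a_2 = -a_1$ gives
probability~$1/2 < \tau$. In both cases~$p$ is continuous at~$x_0$. As~$p$ is
unimodal and~$x_0$ is interior to the support of~$Y$, we have~$h = p(x_0) > 0$.

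Write~$F(x, a) = \Pb(Y \leq x)$ and~$p_i = E_{2a_i} p$. The logarithmic derivative
of the density of~$a_i g_i^2$ with respect to~$a_i$ is~$(g_i^2 - 1)/(2a_i)$.
Weighting the law of~$g_i^2$ by~$g_i^2$ turns it into the law of~$g_i^2 + 2\xi$.
Hence
\[
  \frac{\partial F}{\partial a_i}(x, a)
  = \frac{\Pb(Y + 2a_i \xi \leq x) - \Pb(Y \leq x)}{2a_i} = -p_i(x),
\]
and the middle expression is jointly continuous in~$x$ and~$a$. We are
maximizing~$F(\sum_i a_i, a)$, whose derivative with respect to~$a_i$ is
thus~$p(x_0) - p_i(x_0)$. It follows that
\begin{equation}%
  \label{eq:critical}
  p_1(x_0) = p_2(x_0) = h.
\end{equation}

Let~$q = E_{2a_2} p_1$. Lemma~\ref{lem:mode} gives~$p_1 \leq h$, and~$p_1$ is
integrable, so~$q(x_0) < h$. On the other hand, the identity
\[
  \frac{a_1 - a_2}{(1 - 2ia_1 t)(1 - 2ia_2 t)}
  = \frac{a_1}{1 - 2ia_1 t} - \frac{a_2}{1 - 2ia_2 t}
\]
between characteristic functions shows
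that~$(a_1 - a_2) q = a_1 p_1 - a_2 p_2$. By~\eqref{eq:critical} we
get~$q(x_0) = h$, a contradiction. This proves the claim.

The maximum is therefore~$\pi_d$ or~$1 - \pi_d$ for some~$d$,
where~$\pi_d = \Pb(\chi_d^2 < d)$. With~$b = d/2$, integration by parts gives
\[
  \pi_d - \pi_{d+2} = \frac{1}{\Gamma(b+1)}
  \int_b^{b+1} (b^b e^{-b} - t^b e^{-t})\, dt > 0,
\]
because~$t^b e^{-t}$ is largest at~$t = b$. Now~$\pi_1 = \tau$
and~$\pi_2 = 1 - 1/e < \tau$, while~$\pi_d \to 1/2$ by the central limit theorem.
So~$1/2 < \pi_d \leq \tau$ for all~$d$, and the theorem follows.
\end{proof}


\section{Descending through links}%
\label{sec:links}

Let~$m \geq 3$. For~$t \in [-1, 1]$ and a bounded Borel function~$\varphi$
on~$S^{m-1}$, let~$(T_t \varphi)(x)$ be the mean of~$\varphi$
over~$\{\, y \in S^{m-1} : x \cdot y = t\,\}$. In
particular,~$(T_0 \varphi)(x) = \sigma_{x^\perp}(\varphi)$ is the mean over the
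link of~$x$. The operator~$T_t$ multiplies spherical harmonics of degree~$j$
by~$P_j^m(t)$, where~$P_j^m$ is the Gegenbauer polynomial normalized
by~$P_j^m(1) = 1$ (see Andrews, Askey, and Roy~\cite[Chapter~9]{AndrewsAR1999}).
We have~$P_j^m(0) = 0$ for odd~$j$ and
\begin{equation}%
  \label{eq:eigenvalues}
  P_{2j}^m(0) = (-1)^j \prod_{i=1}^j \frac{2i-1}{m+2i-3}.
\end{equation}

\begin{lemma}%
  \label{lem:link}
  For every bounded Borel function~$\varphi$ on~$S^{m-1}$ there are a traceless
  quadratic form~$Q$ and a Borel function~$r$ such that
  \[
    \sigma_{x^\perp}(\varphi) = \sigma(\varphi) - \frac{Q(x)}{m-1} + r(x)
    \quad\text{for all~$x \in S^{m-1}$,}
  \]
  with~$\|Q\| \leq \|\varphi\|$ and~$\|r\| \leq 3\|\varphi\| / (m^2 - 1)$.
\end{lemma}

\begin{proof}
Let~$Q$ be the harmonic component of~$\varphi$ of degree two, which is a traceless
quadratic form, and define~$r$ by the equation. By~\eqref{eq:eigenvalues}, the
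eigenvalue of~$T_0$ in degree two is~$-1/(m-1)$ and all eigenvalues in higher
degrees have absolute value at most~$3/(m^2-1)$.
\end{proof}

The same eigenvalues show that a bounded number of random steps hardly changes a
density.

\begin{lemma}%
  \label{lem:sampling}
  Let~$N \leq m - 2$ and let~$\varphi$, $\varphi_1$,
  \dots,~$\varphi_N\colon S^{m-1} \to [0, 1]$ be Borel functions.
  \begin{enumerate}
  \item If~$U$ is a uniform $N$-dimensional subspace of~$\R^m$, then
    $\E|\sigma_{U^\perp}(\varphi) - \sigma(\varphi)| \leq N / (m - N)$.
  \item If~$(y_1, \ldots, y_N)$ is a uniform frame in~$\R^m$, then
    $\bigl|\E \prod_j \varphi_j(y_j) - \prod_j \sigma(\varphi_j)\bigr|
    \leq N^2 / (m - N)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:eigenvalues} we
have~$\|T_0 \varphi - \sigma(\varphi)\| \leq 1/(m-1)$. This is~(1) for~$N = 1$, and
the general case follows by removing one random direction at a time. For~(2),
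condition on~$y_1$, \dots,~$y_{N-1}$, use~(1) to replace~$\varphi_N(y_N)$
by~$\sigma(\varphi_N)$, and repeat.
\end{proof}

Above density~$\tau$, we can choose a vertex whose link loses almost nothing of any
given function.

\begin{lemma}%
  \label{lem:step}
  Let~$A \subseteq S^{m-1}$ be a Borel set with~$\sigma(A) \geq \tau + \varepsilon$,
  where~$\varepsilon > 0$. For every bounded Borel function~$\varphi$ there
  is~$x \in A$ such that
  \[
    \sigma_{x^\perp}(\varphi) \geq \sigma(\varphi)
    - \frac{3\|\varphi\|}{\sqrt{\varepsilon}\,(m^2 - 1)}.
  \]
\end{lemma}

\begin{proof}
Take~$Q$ and~$r$ from Lemma~\ref{lem:link}. By Theorem~\ref{thm:sign}, the
set~$\{\, x \in A : Q(x) \leq 0\,\}$ has measure at least~$\varepsilon$. So it
contains a point with~$|r(x)| \leq \|r\| / \sqrt{\varepsilon}$.
\end{proof}

Iterating gives a basis that lies in~$A$ except for a bounded number of vectors. We
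can also require the exceptional vectors to lie in a prescribed set of density
close to~$1$.

\begin{theorem}%
  \label{thm:descent}
  Let~$\varepsilon > 0$, let~$\ell \geq 9/\varepsilon^3$ be an integer, and let~$V$
  be a Euclidean space of dimension at least~$\ell$. If~$A$, $X \subseteq S(V)$ are
  Borel sets with
  \[
    \sigma_V(A) - \ell\,(1 - \sigma_V(X)) \geq \tau + 2\varepsilon,
  \]
  then~$V$ has an orthonormal basis consisting of~$\ell$ vectors of~$X$
  and~$\dim V - \ell$ vectors of~$A$.
\end{theorem}

\begin{proof}
The hypothesis forces~$\varepsilon < 1$, so~$\ell \geq 9$.
Set~$\varphi = \one_A - \ell\,(1 - \one_X)$. If~$W \subseteq V$ is a subspace
with~$\sigma_W(\varphi) \geq \tau + \varepsilon$, then
\begin{equation}%
  \label{eq:invariant}
  \sigma_W(A) \geq \tau + \varepsilon
  \quad\text{and}\quad
  \ell\,(1 - \sigma_W(X)) \leq 1 - \tau < 1/3,
\end{equation}
and hence~$\sigma_W(\varphi^2) \leq 1 + \ell^2 (1 - \sigma_W(X)) \leq \ell$. If
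moreover~$m = \dim W > \ell$, then Lemma~\ref{lem:step} gives~$x \in A \cap W$ such
that passing from~$W$ to~$W \cap x^\perp$ lowers the mean of~$\varphi$ by at
most~$3\sqrt{\ell/\varepsilon}\,/(m^2-1)$.

Start with~$W = V$ and repeat this step. The total loss is at most
\[
  3\sqrt{\ell/\varepsilon} \sum_{m > \ell} \frac{1}{m^2-1}
  \leq \frac{3}{\sqrt{\varepsilon\ell}} \leq \varepsilon,
\]
so the inequality~$\sigma_W(\varphi) \geq \tau + \varepsilon$ is maintained
until~$\dim W = \ell$. At that point~\eqref{eq:invariant} and the union bound show
that a uniform orthonormal basis of~$W$ lies in~$X$ with positive probability.
\end{proof}


\section{Absorbing subspaces}%
\label{sec:absorbers}

Throughout this section,~$A \subseteq S^{n-1}$ is compact and symmetric. A subspace
is \defi{$A$-spanned} if it has an orthonormal basis contained in~$A$. The
$A$-spanned subspaces of a given dimension form a compact set. For~$\eta > 0$, a
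subspace~$U$ is \defi{$\eta$-absorbing} if
\[
  \sigma_{U^\perp}(\{\, x \in S(U^\perp) :
  \text{$U \oplus \R x$ is $A$-spanned}\,\}) \geq 1 - \eta.
\]
We do not ask that~$U$ itself be $A$-spanned.

\begin{theorem}%
  \label{thm:absorber}
  For every~$\eta > 0$ there are integers~$d$ and~$n_0$ and a number~$c > 0$ with
  the following property. If~$n \geq n_0$ and~$\sigma(A) \geq 0.68$, then a uniform
  $d$-dimensional subspace of~$\R^n$ is $\eta$-absorbing with probability at
  least~$c$.
\end{theorem}

The absorber has two parts. To describe the first, call a unit vector~$y \perp u$ a
\defi{partner} of~$u \in S^{n-1}$ if~$y$, $(u + y)/\sqrt{2}$, and~$(u - y)/\sqrt{2}$
all lie in~$A$. Let~$B(u)$ be the set of partners of~$u$. A vector outside~$A$ can be
removed from a basis that also contains one of its partners, by a rotation in the
plane they span. The union bound gives
\begin{equation}%
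  \label{eq:partners}
  \sigma_{u^\perp}(B(u)) \geq (T_0 \one_A)(u) + 2\,(T_{1/\sqrt{2}} \one_A)(u) - 2.
\end{equation}
The right-hand side has mean~$3\sigma(A) - 2 > 0$, so it is positive on a set of
measure bounded below. Unlike membership in~$A$, its value is stable under small
random perturbations of~$u$.

The second part exploits this stability. Take a regular simplex with~$K$ vertices,
centered at the origin, whose vertices have many partners. For a unit vector~$x$
orthogonal to the simplex, tilting every vertex towards~$x$ by an angle of
about~$K^{-1/2}$ gives an orthonormal basis of the span of the simplex and~$x$. For
most~$x$, the tilted vertices still have many partners.

Stability is easiest to prove in Gaussian space. Let~$f(w) = \one_A(w / |w|)$
for~$w \neq 0$, and for~$t > 0$ write
\begin{equation}%
  \label{eq:heat}
  F_t(w) = \E f(w + \sqrt{t}\, Z),
\end{equation}
where~$Z$ has law~$\gamma$. The function~$F_t$ is continuous and even, and it takes
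values in~$[0, 1]$.

\begin{lemma}%
  \label{lem:increment}
  Let~$y$ be a random vector whose law has an even density~$\psi \leq 100$ with
  respect to~$\gamma$. If~$w \in \R^n$, $t \geq 1$, and~$\theta > 0$, then
  $D = F_t(w + \theta y) - F_{t + \theta^2}(w)$ satisfies
  \[
    |\E D| \leq 10\,\theta^2 \quad\text{and}\quad \E D^4 \leq 1600\,\theta^4.
  \]
\end{lemma}

\begin{proof}
Set~$\varphi(\zeta) = f(w + \sqrt{t + \theta^2}\, \zeta)$
and~$\rho = \theta / \sqrt{t + \theta^2} \leq \theta$.
Let~$(N_\rho \varphi)(y) = \E_Z\, \varphi(\rho y + \sqrt{1 - \rho^2}\, Z)$ be the
Ornstein--Uhlenbeck operator, which multiplies the Hermite component of degree~$j$
by~$\rho^j$. Then~$D = (N_\rho \varphi)(y) - \int \varphi\, d\gamma$. The
function~$\psi - 1$ has no Hermite components of degree~$0$ or~$1$,
and~$\|\psi - 1\| \leq 10$. So
\[
  |\E D| = \biggl|\int (\psi - 1)\, N_\rho \varphi\, d\gamma\biggr|
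  \leq 10\rho^2 \leq 10\,\theta^2.
\]

Since~$\nabla F_t(w) = t^{-1/2}\, \E[f(w + \sqrt{t}\, Z) Z]$ has length at most~$1$,
the variable~$D$ is a $\theta$-Lipschitz function of~$y$, with mean zero
under~$\gamma$. Gaussian concentration~\cite[Theorem~5.6]{BoucheronLM2013}
gives~$\gamma(|D| > s) \leq 2e^{-s^2/(2\theta^2)}$, and so~$\int D^4\, d\gamma \leq
16\,\theta^4$. To finish, use~$\psi \leq 100$.
\end{proof}

\begin{lemma}%
  \label{lem:simplex}
  There is an absolute constant~$C$ with the following property.
  If~$\sigma(A) \geq 0.68$ and~$K \geq 2$, then there is a Borel
  set~$M \subseteq \R^n$ with~$\gamma(M) \geq 1/100$ such that, if~$v_1$,
  \dots,~$v_K$ have law~$\gamma$ conditioned on~$M$, if~$z$ has law~$\gamma$, and if
  all these vectors are independent, then the vectors
  \begin{equation}%
    \label{eq:tilted}
    w_i = v_i - \frac{v_1 + \cdots + v_K}{K} + \frac{z}{\sqrt{K}}
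  \end{equation}
  satisfy~$F_1(w_i) \geq 0.67$ for all~$i$ with probability at least~$1 - C/K$.
\end{lemma}

\begin{proof}
Set~$t_0 = 1 + (K-1)/K^2 + 1/K$ and~$\Phi(v) = F_{t_0}((1 - 1/K)v)$. Since~$f$ is
invariant under scaling, we have~$\int \Phi\, d\gamma = \sigma(A) \geq 0.68$.
As~$\Phi \leq 1$, the symmetric set~$M = \{\, v : \Phi(v) \geq 0.675\,\}$
has~$\gamma(M) \geq 0.005/0.325 > 1/100$.

Fix~$i$. We reach~$w_i$ from~$(1 - 1/K) v_i$ in~$K$ independent steps: we
add~$-v_j/K$ for each~$j \neq i$, and then we add~$z/\sqrt{K}$. These are steps of the
kind considered in Lemma~\ref{lem:increment}, of sizes~$\theta_1 = \cdots =
\theta_{K-1} = 1/K$ and~$\theta_K = 1/\sqrt{K}$. Lowering the time parameter
by~$\theta_j^2$ at step~$j$ takes it from~$t_0$ to~$1$. So
\[
  F_1(w_i) - \Phi(v_i) = D_1 + \cdots + D_K,
\]
where, conditionally on~$v_i$ and the earlier steps,~$D_j$ has mean at
most~$10\,\theta_j^2$ in absolute value and fourth moment at
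most~$1600\,\theta_j^4$.

We have~$\sum_j \theta_j^2 \leq 2/K$, so the conditional means add up to at
most~$20/K$ in absolute value. What remains is a sum of martingale
differences~$d_j$ with~$\|d_j\|_4 = O(\theta_j)$. Burkholder's square function
inequality~\cite{Burkholder1973} and the triangle inequality
give
\[
  \Bigl\|\sum_j d_j\Bigr\|_4
  = O\Bigl(\Bigl(\sum_j \|d_j\|_4^2\Bigr)^{1/2}\Bigr) = O(K^{-1/2}).
\]
Hence~$|F_1(w_i) - \Phi(v_i)| > 0.005$ has probability~$O(K^{-2})$.
Since~$\Phi(v_i) \geq 0.675$, a union bound over~$i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:absorber}]
With~$C$ as in Lemma~\ref{lem:simplex}, choose~$K \geq 2$ and then~$L \geq 1$ so that
\begin{equation}%
  \label{eq:KL}
  C/K + K \cdot 0.99^L \leq \eta/4.
\end{equation}
Set~$N = KL$ and~$d = K - 1 + N$, and split~$\{1, \ldots, N\}$ into blocks~$J_1$,
\dots,~$J_K$ of size~$L$. Write~$\beta = \sigma(A)$. All limits below are taken
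as~$n \to \infty$ and are uniform in~$A$.

Let~$v_1$, \dots,~$v_K$, $z_1$, \dots,~$z_N$, $z$ be independent vectors of
law~$\gamma$, and denote their joint law by~$\Pb$. Fix an orthogonal $K \times K$
matrix~$O$ whose last column has all entries equal to~$1/\sqrt{K}$. The
vectors~$g_l = \sum_i O_{il} v_i$, for~$1 \leq l < K$, are again independent with
law~$\gamma$. Apply the Gram--Schmidt process
to~$(g_1, \ldots, g_{K-1}, z_1, \ldots, z_N, z)$ to get a uniform frame
\[
  (e_1, \ldots, e_{K-1}, y_1, \ldots, y_N, x).
\]
Let~$U$ be the span of the~$e_l$ and the~$y_j$; it is a uniform $d$-dimensional
subspace. The vectors
\[
  u_i = \sum_{l < K} O_{il} e_l + \frac{x}{\sqrt{K}}, \qquad i = 1, \ldots, K,
\]
form a uniform frame. Their span~$W$ is also the span of the~$e_l$ and~$x$.

Call the outcome a \defi{success} if every~$y_j$ lies in~$A$ and, for every~$i$,
there is~$j(i) \in J_i$ with~$y_{j(i)} \in B(u_i)$. In this case~$U \oplus \R x$ is
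$A$-spanned: the vectors~$(u_i \pm y_{j(i)})/\sqrt{2}$ together with the
remaining~$y_j$ form an orthonormal basis of it.

We first show that the~$u_i$ are likely to have many partners once the~$v_i$ are
conditioned to lie in the set~$M$ of Lemma~\ref{lem:simplex}. Write
\[
  b = \sigma_{W^\perp}(A) \quad\text{and}\quad b_i = \sigma_{W^\perp}(B(u_i)).
\]
Given~$u_i$, the space~$W \cap u_i^\perp$ is a uniform subspace of~$u_i^\perp$ of
dimension~$K-1$. So Lemma~\ref{lem:sampling}(1) shows that
\begin{equation}%
  \label{eq:small}
  b - \beta, \qquad (T_0 \one_A)(u_i) - \beta, \qquad
  b_i - \sigma_{u_i^\perp}(B(u_i))
\end{equation}
tend to~$0$ in $\Pb$-probability. Next, the vector~$w_i$ in~\eqref{eq:tilted}
equals~$\sum_{l<K} O_{il} g_l + z/\sqrt{K}$. Under~$\Pb$ it has law~$\gamma$, the
pair~$(w_i, u_i)$ has an orthogonally invariant law, and~$u_i \cdot w_i/|w_i|$ tends
to~$1$ in probability. By Lemma~\ref{lem:transfer} in the appendix,
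\begin{equation}%
  \label{eq:small2}
  (T_{1/\sqrt{2}} \one_A)(u_i) - F_1(w_i)
\end{equation}
also tends to~$0$ in $\Pb$-probability.

Let~$\Pb_M$ be~$\Pb$ conditioned on~$v_1$, \dots,~$v_K \in M$. This event has
probability at least~$100^{-K}$, so the quantities in~\eqref{eq:small}
and~\eqref{eq:small2} tend to~$0$ in $\Pb_M$-probability as well. Let~$\Gcal$ be the
event that~$b_i \geq 0.01$ for all~$i$. Since~$0.68 + 2 \cdot 0.67 - 2 = 0.02$,
inequality~\eqref{eq:partners} and Lemma~\ref{lem:simplex} give
\begin{equation}%
  \label{eq:good}
  \Pb_M(\Gcal) \geq 1 - C/K - o(1).
\end{equation}

Now condition on~$v_1$, \dots,~$v_K$ and~$x$. This determines the~$u_i$, the
numbers~$b$ and~$b_i$, and the event~$\Gcal$, and it leaves~$(y_1, \ldots, y_N)$ a
uniform frame in~$W^\perp$. Let~$\Ycal$ be the event that all~$y_j$ lie in~$A$. By
Lemma~\ref{lem:sampling}(2), the conditional probability of~$\Ycal$
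is~$b^N + o(1)$. By the same lemma, on~$\Gcal$ the conditional probability
that~$\Ycal$ occurs but no~$y_j$ with~$j \in J_i$ is a partner of~$u_i$ is
\[
  b^{N-L} (b - b_i)^L + o(1) \leq 0.99^L\, b^N + o(1).
\]
Recall that~$b - \beta \to 0$ in probability and that~$\beta^N \geq 0.68^N$.
So~$\Pb_M(\Ycal) = \beta^N + o(1)$, and by~\eqref{eq:KL} and~\eqref{eq:good} we have,
for large~$n$,
\begin{equation}%
  \label{eq:failure}
  \Pb_M(\text{no success} \mid \Ycal) \leq C/K + K \cdot 0.99^L + o(1) \leq \eta/2.
\end{equation}

Finally, let~$\Ecal$ be the event that all~$v_i$ lie in~$M$ and all~$y_j$ lie in~$A$.
Both~$\Ecal$ and~$U$ are determined by the~$v_i$ and the~$z_j$, and given these
vectors~$x$ is uniform on~$S(U^\perp)$. So~\eqref{eq:failure} and Markov's inequality
show that, conditionally on~$\Ecal$, the subspace~$U$ is $\eta$-absorbing with
probability at least~$1/2$. For large~$n$ we
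have~$\Pb(\Ecal) \geq 100^{-K}\, 0.68^N / 2$, and so we can
take~$c = 100^{-K}\, 0.68^N / 4$.
\end{proof}


\section{Orthonormal bases and Kochen--Specker colorings}%
\label{sec:bases}

To prove the main theorem, we set aside one absorber for each vector that the
descent will leave over.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The band shows that~$\liminf \alpha(n,n) \geq \tau$. For the other direction,
fix~$\varepsilon > 0$ and let~$A \subseteq S^{n-1}$ be measurable
with~$\sigma(A) > \tau + 4\varepsilon$. We show that~$A$ contains an orthonormal
basis if~$n$ is large in terms of~$\varepsilon$. By inner regularity we may assume
that~$A$ is compact. We may also replace~$A$ by~$A \cup -A$, since changing signs
preserves orthonormality.

Set~$\ell = \lceil 9/\varepsilon^3 \rceil$ and~$\eta = \varepsilon / (2\ell^2)$, and
take~$d$ and~$c$ from Theorem~\ref{thm:absorber}. Starting from~$V_0 = \R^n$, we choose
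for~$j = 1$, \dots,~$\ell$ a $d$-dimensional subspace~$U_j$ of~$V_{j-1}$ and write
\[
  V_j = V_{j-1} \cap U_j^\perp \quad\text{and}\quad
  X_j = \{\, x \in S(V_j) : \text{$U_j \oplus \R x$ is $A$-spanned}\,\}.
\]
We require that:
\begin{enumerate}
\item[(i)] $\sigma_{V_j}(X_j) \geq 1 - \eta$;
\item[(ii)] each of~$A$, $X_1$, \dots,~$X_{j-1}$ has densities in~$V_{j-1}$ and
  in~$V_j$ that differ by at most~$\eta/\ell$.
\end{enumerate}
Such a choice is possible. By~(ii) for the earlier steps, the density of~$A$
in~$V_{j-1}$ exceeds~$\tau > 0.68$. So by Theorem~\ref{thm:absorber}, applied
inside~$V_{j-1}$, a uniform~$U_j$ satisfies~(i) with probability at least~$c$. By
Lemma~\ref{lem:sampling}(1), it violates~(ii) with probability~$o(1)$.

Let~$V = V_\ell$ and~$X = X_1 \cap \cdots \cap X_\ell$.
Then~$\sigma_V(A) \geq \tau + 3\varepsilon$ and~$\sigma_V(X_j) \geq 1 - 2\eta$ for
every~$j$, so
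\[
  \sigma_V(A) - \ell\,(1 - \sigma_V(X)) \geq \tau + 3\varepsilon - 2\ell^2 \eta
  = \tau + 2\varepsilon.
\]
Theorem~\ref{thm:descent} gives an orthonormal basis of~$V$ made of
vectors~$x_1$, \dots,~$x_\ell \in X$ and of vectors of~$A$. The
spaces~$U_j \oplus \R x_j$ are pairwise orthogonal and $A$-spanned. Their bases,
together with the other basis vectors of~$V$, form an orthonormal basis of~$\R^n$
inside~$A$.
\end{proof}

A \defi{partial Kochen--Specker coloring} of~$S^{n-1}$ is a pair of disjoint
measurable sets~$A_0$ and~$A_1$ such that~$A_0$ contains no orthonormal basis
and~$A_1$ contains no orthogonal pair. Kochen and Specker~\cite{KochenS1967} showed
that two such sets cannot cover the sphere when~$n \geq 3$.
Appleby~\cite{Appleby2005} considered how much of~$S^2$ they can cover.
Granström~\cite{Granstrom2006} extended his example, made of a band and two caps, to
all dimensions, where it covers about~$68\%$ of the sphere in the limit. This
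example is asymptotically optimal.

\begin{corollary}
  The supremum of~$\sigma(A_0 \cup A_1)$ over all partial Kochen--Specker colorings
  of~$S^{n-1}$ tends to~$\tau$ as~$n \to \infty$.
\end{corollary}

\begin{proof}
An orthonormal basis has at most one vector in~$A_1$, so averaging
gives~$\sigma(A_1) \leq 1/n$. The supremum therefore lies between~$\alpha(n,n)$
and~$\alpha(n,n) + 1/n$.
\end{proof}


\section{Linearly many orthogonal vectors}%
\label{sec:linear}

When~$k$ is a fraction of~$n$, the descent may also pass through links of vertices
outside~$A$. These steps add no vector to our collection, but they can restore the
density lost in the other steps.

The role of Theorem~\ref{thm:gaussian-sign} is now played by a result of Székely and
Bakirov~\cite{SzekelyB2003}: if~$a_1$, \dots,~$a_m \geq 0$ have sum~$a > 0$ and
if~$0 < \lambda < 1$, then
\begin{equation}%
  \label{eq:SB}
  \Pb\Bigl(\sum_i a_i g_i^2 > a/\lambda\Bigr) \leq s(\lambda).
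\end{equation}
By taking limits, this also holds for summable sequences. Note that~$s$ is
continuous on~$(0,1)$, since~$\Pb(\chi_d^2 > d/\lambda)$ tends to~$0$
as~$d \to \infty$, locally uniformly in~$\lambda$.

\begin{lemma}%
  \label{lem:balance}
  For~$0 < \lambda < 1$ and~$\varepsilon > 0$ there are~$\delta > 0$ and~$m_0$ such
  that, for every traceless quadratic form~$Q$ on~$\R^m$ with~$m \geq m_0$, there
  is~$t \in \R$ with
  \[
    \sigma(Q \leq -\lambda t) \geq \delta \quad\text{and}\quad
    \sigma(Q > (1 - \lambda) t) \leq s(\lambda) + \varepsilon.
  \]
\end{lemma}

\begin{proof}
If not, then for every~$j$ there is a form~$Q_j$, in a dimension~$m_j \geq j$, for
which the statement fails with~$\delta = 1/j$. The form~$Q_j$ is nonzero, since for
the zero form~$t = 0$ works. Scale~$Q_j$ so that the squares of its eigenvalues sum
to~$1$, and order the eigenvalues by decreasing absolute value. After passing to a
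subsequence, the $i$th eigenvalue converges to some~$a_i$ for every~$i$.

The $i$th eigenvalue has absolute value at most~$i^{-1/2}$, so the central limit
theorem applies to the contribution of the small eigenvalues. It follows that, for~$x$
uniform on the sphere,~$m_j Q_j(x)$ converges in law to
\[
  Y = \sum_{i \geq 1} a_i (g_i^2 - 1) + b g_0,
  \qquad\text{where}\quad b^2 = 2 - 2\sum_{i \geq 1} a_i^2
\]
and~$g_0$ is one more independent standard Gaussian variable. The law of~$Y$ has no
atoms. It suffices to find~$t$ with~$\Pb(Y < -\lambda t) > 0$
and~$\Pb(Y > (1-\lambda) t) < s(\lambda) + \varepsilon$, because then~$t/m_j$ works
for~$Q_j$ when~$j$ is large.

If~$Y$ is unbounded below, then any large~$t$ will do. Otherwise~$b = 0$, all~$a_i$ are
nonnegative, their sum~$a$ is finite and positive, and the essential infimum of~$Y$
is~$-a$. By~\eqref{eq:SB} we have~$\Pb(Y > (1-\lambda) a/\lambda) \leq s(\lambda)$, so
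we can take~$t$ slightly smaller than~$a/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
For fixed~$d$, the set~$\{\, x \in S^{n-1} : x_1^2 + \cdots + x_d^2 > d/k\,\}$
contains no~$k$ pairwise orthogonal vectors, by Bessel's inequality. Its measure tends
to~$\Pb(\chi_d^2 > d/\lambda)$, and so~$\liminf \alpha(n,k) \geq s(\lambda)$.

For the upper bound we show that, for every~$\lambda \in (0,1)$
and~$\varepsilon > 0$, a Borel set~$A$ with~$\sigma(A) \geq s(\lambda) + 3\varepsilon$
contains~$(\lambda - o(1))n$ pairwise orthogonal vectors. The theorem follows by
applying this with a slightly larger~$\lambda$ and using the continuity of~$s$.

Take~$\delta \leq \varepsilon$ and~$m_0 \geq 3$ from Lemma~\ref{lem:balance}. Let~$V$
be a subspace of dimension~$m > m_0$ in which~$A$ has density at
least~$s(\lambda) + 2\varepsilon$. Apply Lemma~\ref{lem:link} to~$\one_A$ on~$S(V)$ to
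get~$Q$ and~$r$, and take~$t$ from Lemma~\ref{lem:balance}. The sets
\[
  \{\, x \in A \cap S(V) : Q(x) \leq (1 - \lambda) t\,\} \quad\text{and}\quad
  \{\, x \in S(V) : Q(x) \leq -\lambda t\,\}
\]
both have measure at least~$\delta$. The function~$Q^2 + ((m^2-1) r/3)^2$ has mean at
most~$2$, so it is at most~$2/\delta$ at some point~$x'$ of the first set and at some
point~$x''$ of the second. Let~$\Delta'$ and~$\Delta''$ be the changes in the density
of~$A$ on passing to the links of~$x'$ and~$x''$ in~$V$.
Since~$\lambda Q(x') + (1-\lambda) Q(x'') \leq 0$, we get
\begin{equation}%
  \label{eq:two-steps}
  |\Delta'|,\ |\Delta''| \leq C/m \quad\text{and}\quad
  \lambda \Delta' + (1 - \lambda) \Delta'' \geq -C/m^2,
\end{equation}
where~$C$ depends only on~$\delta$.

Toss~$n - m_0$ independent coins, each showing heads with probability~$\lambda$.
Starting from~$V = \R^n$, pass to the link of~$x'$ on heads and to the link of~$x''$ on
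tails, and stop early if the density of~$A$ falls below~$s(\lambda) + 2\varepsilon$.
By~\eqref{eq:two-steps}, the total change in density is at all times the sum of a term
that is at least~$-C/m_0$ and a martingale of variance at most~$C^2/m_0$. We are free
to enlarge~$m_0$, so by Kolmogorov's maximal inequality we can arrange that an early
stop has probability at most~$1/2$. With probability tending to~$1$ there
are~$(\lambda - o(1))n$ heads. So there is an outcome with this many heads and no early
stop, and the points chosen on heads are pairwise orthogonal vectors of~$A$.
\end{proof}

Székely and Bakirov also showed that the maximum defining~$s(\lambda)$ is attained
at~$d = 1$ exactly when~$1/\lambda \geq 1.5364\ldots$. So the double
cap~$\{\, x : x_1^2 > 1/k\,\}$ is asymptotically optimal for~$\lambda \leq
0.650\ldots$, and for larger~$\lambda$ it is beaten by neighborhoods of
higher-dimensional subspheres.

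Our results are asymptotic, and we do not know whether the band is exactly optimal
in~$H(n,n)$ for all large~$n$. We also leave open the range~$k = n - o(n)$
with~$k < n$, where Theorems~\ref{thm:main} and~\ref{thm:linear} place the limit points
of~$\alpha(n,k)$ in~$[1/2, \tau]$. Finally, on the complex sphere the measure of the
band tends to~$1 - 1/e$. This is smaller than~$2/3$, so a complex version of
Theorem~\ref{thm:main} would need a better absorber.


\appendix

\section{Comparing Gaussian and spherical averages}

The proof of Theorem~\ref{thm:absorber} passes from the Gaussian average~$F_1$,
defined in~\eqref{eq:heat}, to the spherical average~$T_{1/\sqrt{2}} \one_A$. The
following lemma shows that the error is small uniformly in~$A$.

\begin{lemma}%
  \label{lem:transfer}
  For each~$n$, let~$(w, u)$ be a random pair in~$\R^n \times S^{n-1}$ whose law is
  invariant under the orthogonal group. Suppose that~$w$ has law~$\gamma$ and
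  that~$u \cdot w/|w|$ tends to~$1$ in probability as~$n \to \infty$. Then
  \[
    \sup_A \E\bigl|F_1(w) - (T_{1/\sqrt{2}} \one_A)(u)\bigr| \to 0,
  \]
  where the supremum is over all Borel sets~$A \subseteq S^{n-1}$.
\end{lemma}

\begin{proof}
Write~$\rho = 1/\sqrt{2}$ and~$\hat{w} = w/|w|$. We use Laplace's integral
representation~\cite[\S6.7]{AndrewsAR1999}
\begin{equation}%
  \label{eq:laplace}
  P_j^n(t) = \E\bigl(t + i\omega\sqrt{1 - t^2}\bigr)^j,
\end{equation}
where~$\omega$ is the first coordinate of a uniform point of~$S^{n-2}$. The number
raised to the power~$j$ lies in the closed unit disk, and~$\omega \to 0$ in
probability. Moreover,~$\sup_j |\zeta^j - \rho^j| \to 0$ as~$\zeta \to \rho$. Hence
\begin{equation}%
  \label{eq:uniform}
  \E \sup_j |P_j^n(t_n) - \rho^j| \to 0
\end{equation}
for any random variables~$t_n \in [-1, 1]$ that tend to~$\rho$ in probability,
including the constant~$\rho$.

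Let~$Z$ have law~$\gamma$ and be independent of~$w$, and let~$t_n$ be the cosine of the
angle between~$w$ and~$w + Z$. Then~$t_n \to \rho$ in probability. By
invariance,~$t_n$ is independent of~$\hat{w}$
and~$F_1(w) = \E[(T_{t_n} \one_A)(\hat{w}) \mid w]$. So by~\eqref{eq:uniform},
\[
  \E|F_1(w) - (T_\rho \one_A)(\hat{w})|
  \leq \E \sup_j |P_j^n(t_n) - P_j^n(\rho)| \to 0.
\]

It remains to replace~$\hat{w}$ by~$u$. Given~$t = u \cdot \hat{w}$, the
pair~$(\hat{w}, u)$ is uniform among the pairs with inner product~$t$. Expanding~$\one_A$
in spherical harmonics, we get
\[
  \E\bigl|(T_\rho \one_A)(\hat{w}) - (T_\rho \one_A)(u)\bigr|^2
  \leq 2 \sup_j P_j^n(\rho)^2\, \E\bigl(1 - P_j^n(t)\bigr).
\]
By~\eqref{eq:uniform} we have~$P_j^n(\rho)^2 \leq 2^{-j} + o(1)$ uniformly in~$j$, and
by~\eqref{eq:laplace} we have~$1 - P_j^n(t) \leq \min\{2, j\sqrt{2 - 2t}\}$.
Since~$j 2^{-j} \leq 1$ and~$t \to 1$ in probability, the right-hand side tends to~$0$.
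\end{proof}


\end{document}
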